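\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=1in]{geometry}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\n}{\mathfrak{n}}
\newcommand{\OCat}{\mathcal{O}}
\newcommand{\Cat}{\mathcal{C}}
\newcommand{\Sym}{\mathfrak{S}}
\newcommand{\slf}{\mathfrak{sl}}
\newcommand{\eu}{\mathsf{eu}}
\newcommand{\Ann}{\operatorname{Ann}}
\newcommand{\Supp}{\operatorname{Supp}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\Res}{\operatorname{Res}}
\newcommand{\Ind}{\operatorname{Ind}}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Cor}[Thm]{Corollary}
\newtheorem{Lem}[Thm]{Lemma}
\numberwithin{equation}{section}
\title[Supports and annihilators of simple modules]{Supports and annihilators
of simple modules in cyclotomic Cherednik categories $\mathcal{O}$}
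\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\begin{abstract}
We give a closed formula for the supports and annihilators of the simple
modules in category $\mathcal{O}$ for the rational Cherednik algebra of
$G(\ell,1,n)$, and we determine the inclusions between these annihilators
in terms of the known characters of finite dimensional modules. The latter
result comes from a description, valid for every complex reflection group
and every parameter, of all two-sided ideals by means of parabolic
induction and restriction.
\end{abstract}
\maketitle

\section{Introduction}
Let $\ell\geqslant 2$ and let $W=G(\ell,1,n)$ act on $\h=\C^n$. Consider the
rational Cherednik algebra $H_c$ of $W$, \cite{EG}, and its category
$\OCat_c$, \cite{GGOR}. The simple objects $L(\lambda)$ of $\OCat_c$ are
indexed by the $\ell$-multipartitions $\lambda$ of $n$. The support of
$L(\lambda)$ is the zero set in $\h$ of $\C[\h]\cap\Ann L(\lambda)$, and it was
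computed by Losev in \cite{L_supp}. In this paper we replace his recursive
procedure with a formula, and we pass from the support to the whole ideal
$\Ann L(\lambda)$.

We write $c=(\kappa,s_1,\ldots,s_\ell)$, with the conventions of
\cite[Section 4.1]{L_supp}. We assume $\kappa\neq 0$; for $\kappa=0$ the algebra
is a wreath product of rank one algebras. Let $e$ be the denominator of $\kappa$,
with $e=\infty$ for irrational $\kappa$. If $e<\infty$, we also assume $\kappa<0$.
Nothing is lost, since the twist by the sign character of $\Sym_n$ negates
$\kappa$ and all $s_i$ and transposes $\lambda$.

Every $L(\lambda)$ is a quotient of a module induced from
\begin{equation}\label{eq:pair}
L(\nu)\boxtimes L^A(e)^{\boxtimes q}\in
\OCat_c\big(G(\ell,1,|\nu|)\times\Sym_e^q\big),
\end{equation}
where $L(\nu)$ is finite dimensional and $L^A(e)$ is the finite dimensional
simple module for $\Sym_e$. We write $\nu(\lambda),q(\lambda)$ for these data,
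which are unique, and set $p(\lambda):=n-|\nu|-eq$. By convention, $q=eq=0$ if
$e=\infty$, and $p=0$ if $e=1$. Then $\Supp L(\lambda)$ is the $W$-saturation
of the space of vectors with $p$ free coordinates, $q$ groups of $e$ equal
coordinates, and $|\nu|$ zeroes.

\subsection{Known results}
The number $p(\lambda)$ is the depth of $\lambda$ in a Kac-Moody crystal,
\cite{L_cryst}. Building on the work of Shan and Vasserot \cite{SV}, Losev
\cite{L_supp} showed that $q(\lambda)$ is the depth in a second crystal, which
he computed by crossing walls until an asymptotic chamber is reached.
Jacon and Lecouvey \cite{JL_wc} made the individual crossings explicit. For
$e\geqslant2$, $\kappa=\pm1/e$ and integral $s_i$, Gerber \cite{Gerber} and
Gerber and Norton \cite{GN} described the second crystal without wall-crossing,
using recursively defined {\it periods} of an abacus. In particular, \cite{GN}
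contains a direct rule for $q(\lambda)$.

Less is known about annihilators. Every primitive ideal annihilates a simple
object of $\OCat_c$, \cite{Ginzburg}. Losev \cite{L_compl} parameterized the
{\it set} of primitive ideals by finite dimensional simple modules for parabolic
subgroups, and he classified all two-sided ideals for $\Sym_n$. Zhao \cite{Zhao}
classified the ideals for $G(\ell,1,n)$ when $c$ is Weil generic on an aspherical
hyperplane. In both classifications the ideals form a chain. We know of no earlier
description of the inclusions between primitive ideals, or of the lattice of
ideals, for an arbitrary parameter.

\subsection{Main results}\label{SS_main}
The {\it diagonal} $(i,m)$ consists of the positions in the $i$th diagram whose
column $x$ and row $y$ satisfy $x-y=m$. Its {\it residue}, which is also the
residue of each of its boxes, is $m+s_i\in\C/\kappa^{-1}\Z$. Set
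$$d(i,m):=\kappa\ell(m+s_i)-i.$$
Diagonals with the same residue are linearly ordered by declaring
$(i,m)<(i',m')$ if the integer $d(i,m)-d(i',m')$ is positive. Indices $i,i'$
belong to the same {\it class} if $s_i-s_{i'}\in\Z+\kappa^{-1}\Z$.

Fix a class $\alpha$, with $r$ elements, and a residue $z$ occurring in it. List the
diagonals of residue $z$ in increasing order as $(i_j,m_j)$. If $e<\infty$, then
$j$ runs over $\Z$ and $(i_{j+r},m_{j+r})=(i_j,m_j+e)$. If $e=\infty$, then
$j=1,\ldots,r$. Put
$$Y_j(\lambda):=\{m_j+(\lambda^{(i_j)})^t_x-x+1\mid x\geqslant 1\}\subset\Z,$$
where $t$ denotes the transpose. A pair $(\beta,j)$ with $\beta\in Y_j(\lambda)$ is
a {\it bead} in column $\beta$ and row $j$. A {\it chain} is a sequence of beads
along which $\beta$ increases strictly and $j$ increases weakly.
There are finitely many beads $(\beta,j')$ with $\beta>a$ and $j'\leqslant j$.
Let $G^j_k(a)$ be the largest size of a union of $k$ chains of such beads, and set
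\begin{equation}\label{eq:t}
T^j_k:=\min_{a\in\Z}\big(G^j_k(a)+ka\big),\qquad t^j_k:=T^j_k-T^j_{k-1}
\quad(k\geqslant1).
\end{equation}
We will see that the minimum is attained at
$a=\min(m_{j-k+1},\ldots,m_j)-2n$. Finally, set
$$g_k:=\min_j\,(t^{j-1}_k-t^j_{k+1}),\qquad \sigma_k:=g_k+g_{k+1}+\ldots.$$
For $e=\infty$ we use (\ref{eq:t}) only when $k\leqslant j$, and we put
$t^j_k=-\infty$ for $k>j$ and $g_k=0$ for all $k$.

\begin{Thm}\label{Thm:formula}
The components of $\nu=\nu(\lambda)$ in each class are given by
$$Y_j(\nu)=\bigcup_{k\geqslant1}
\{\beta\in\Z\mid t^{j-1}_k-\sigma_k<\beta\leqslant t^j_k-\sigma_k\}.$$
If $e<\infty$, then
$$q(\lambda)=\sum_\alpha\sum_{k\geqslant 1}kg_k,\qquad
p(\lambda)=n-\sum_\alpha\sum_{j=1}^{r}\sum_{1\leqslant a\leqslant k}
(t^j_a-t^{j-1}_a)(t^{j-1}_k-t^j_{k+1}).$$
These sums have finitely many nonzero terms.
\end{Thm}

Let $K$ be the vector space whose basis is formed by all $\ell$-multipartitions.
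We identify it with the sum over $n$ of the complexified Grothendieck groups of
the categories $\OCat_c$, so that $\lambda$ is the class of the Verma module
$\Delta(\lambda)$. The classes $[L(\lambda)]\in K$ were expressed through
Kazhdan-Lusztig polynomials in \cite{RSVV,L_VV,Webster}. Let $U_d$ be the operator
on $K$ that adds a rim hook of size $d$ to one of the components, in all possible
ways, with sign $(-1)^{\text{number of rows}-1}$.

\begin{Thm}\label{Thm:order}
Let $\lambda,\lambda'$ be multipartitions of $n$ with data $(\nu,q)$ and
$(\nu',q')$. Set $d:=\max(0,q-q')$ and $f:=|\nu'|-|\nu|-ed$.
\begin{enumerate}
\item $\Ann L(\lambda)=\Ann L(\lambda')$ if and only if $(\nu,q)=(\nu',q')$.
\item $\Ann L(\lambda)\subset\Ann L(\lambda')$ if and only if $f\geqslant0$ and
$[L(\nu')]$ occurs in the expansion of $U_1^fU_e^d[L(\nu)]$ in the basis of simples.
\end{enumerate}
\end{Thm}

Part (1) is essentially the parameterization from \cite{L_compl}, which
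Theorem \ref{Thm:formula} makes explicit. The new statement is (2). Unlike
Theorem \ref{Thm:formula}, it is not a closed formula, because it uses the classes
$[L(\nu)]$. The next result shows that a closed formula would have to include one
for the Kazhdan-Lusztig left order on symmetric groups.

\begin{Prop}\label{Prop:KL}
Let $\kappa$ be irrational, $s_1=\ldots=s_\ell=0$ and $n=\ell(\ell-1)/2$. The
ideals $\Ann L(\lambda)$, where $\lambda$ is a permutation of
$(\varnothing,(1),\ldots,(\ell-1))$, form a poset isomorphic to the poset
of left cells of $\Sym_\ell$.
\end{Prop}

\subsection{Arbitrary groups and arbitrary ideals}
We deduce Theorem \ref{Thm:order} from a general result. Let $W$ be any complex
reflection group and $c$ any parameter. Call a nonempty full subcategory of
$\OCat_c(W)$ {\it stable} if it is closed under finite direct sums, subquotients,
and the functors $\Ind^W_{W'}\Res^W_{W'}$ of Bezrukavnikov and Etingof \cite{BE},
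for all parabolic subgroups $W'\subset W$. For a two-sided ideal $J\subset H_c$,
let $\OCat^J$ consist of the modules in $\OCat_c(W)$ killed by $J$.

\begin{Thm}\label{Thm:ideals}
The following is true for all $W$ and $c$.
\begin{enumerate}
\item For $M,N\in\OCat_c(W)$ we have $\Ann M\subset\Ann N$ if and only if $N$ is a
subquotient of a finite direct sum of modules $\Ind^W_{W'}\Res^W_{W'}M$,
where $W'=W$ is allowed.
\item The map $J\mapsto\OCat^J$ is an inclusion reversing bijection from the
two-sided ideals of $H_c$ to the stable subcategories of $\OCat_c(W)$.
\end{enumerate}
\end{Thm}

The models for this theorem are the results of Bernstein and Gelfand \cite{BG} and
Vogan \cite{Vogan} on enveloping algebras. Here $\Ind\Res$ plays the role of tensoring
with a finite dimensional module.

\subsection{Content}
Sections \ref{S_RCA} and \ref{S_cyclot} collect known facts, on general and on
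cyclotomic algebras respectively. Theorem \ref{Thm:ideals} is proved in Section
\ref{S_ideals}. Section \ref{S_proofs} contains the remaining proofs and an example.

The combinatorics of Section \ref{S_proofs} has several predecessors. The
decomposition of a singular multipartition into periods is due to Jacon and
Lecouvey \cite{JL_per}, and is closely related to the cylindric plane partitions of
Tingley \cite{Tingley}. For singular $\lambda$ and the parameters considered in
\cite{Gerber,GN}, the recipe of sliding periods is contained in those papers.
We prove it for all parameters, by extending the counting argument of
\cite[Proposition 5.3]{L_supp} beyond the asymptotic chambers. Links between
Fock space crystals and the Robinson-Schensted correspondence were studied in
\cite{Gerber_RS,GeL}, and Greene invariants on a cylinder appear, in a different
setting, in \cite{IMS}.

\section{Preliminaries on Cherednik categories $\OCat$}\label{S_RCA}
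\subsection{Algebras and categories}
In Sections \ref{S_RCA} and \ref{S_ideals}, $W$ is any complex reflection group,
$H=H_c(W,\h)$ and $\OCat=\OCat_c(W)$. The facts in this subsection are from
\cite{EG,GGOR}.

The algebra $H=\C[\h]\otimes\C W\otimes S(\h)$ is Noetherian. It contains an Euler
element $\eu$ whose adjoint action defines a grading $H=\bigoplus_k H_k$, with
$\h^*,W,\h$ in degrees $1,0,-1$. In particular, every two-sided ideal is graded.
Set $R:=\C[\h]^W$ and $F_dH:=\C[\h]\otimes\C W\otimes S^{\leqslant d}(\h)$.
Then $[R,F_dH]\subset F_{d-1}H$.

The category $\OCat$ consists of the modules that are finitely generated over
$\C[\h]$ and on which $\h$ acts locally nilpotently. Each of them has finite length
and is the sum of its generalized $\eu$-eigenspaces. The category is highest weight,
with the Verma modules as standard objects, and so it has enough projectives.
Taking classes of Verma modules identifies $K_0(\OCat)$ with
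$K_0(W\operatorname{-mod})$.

\subsection{Induction and restriction}\label{SS_IndRes}
Let $b\in\h$ have stabilizer $W'$, and let $\OCat_c(W')$ be the category for $W'$
acting on $\h/\h^{W'}$. Let $R^\wedge$ be the completion of $R$ at the image of $b$.
Put $H^\wedge:=R^\wedge\otimes_RH$ and $M^\wedge:=R^\wedge\otimes_RM$. We use the
same notation for completions at $b$ over the algebra
$H_c(W',\h)=H_c(W')\otimes D(\h^{W'})$.

The functors $\Res=\Res^W_{W'}$ and $\Ind=\Ind^W_{W'}$ have the following properties,
see \cite[Section 3]{BE}, and \cite{Shan,L_iso} for (c).
\begin{itemize}
\item[(a)] $H^\wedge$ is isomorphic to the algebra of matrices of size $|W/W'|$ over
$H_c(W',\h)^\wedge$. The resulting Morita equivalence sends $M^\wedge$ to
$(\Res M\boxtimes\C[\h^{W'}])^\wedge$, functorially in $M\in\OCat$. The functor
$(\bullet\boxtimes\C[\h^{W'}])^\wedge$ is exact and faithful on $\OCat_c(W')$.
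\item[(b)] $\Ind\Res M$ is the submodule of $M^\wedge$ formed by the
$\h$-nilpotent vectors.
\item[(c)] The functors are exact, transitive and biadjoint. They preserve the class
of standardly filtered modules.
\item[(d)] On $K_0$, they act as restriction and induction for finite groups.
\item[(e)] $\Res M\neq0$ if and only if $b\in\Supp M$. If $L$ is simple, then
$\Supp L=W\h^{W'}$ for some $W'$, and for this $W'$ the module $\Res L$ is nonzero and
finite dimensional.
\end{itemize}

\subsection{Cuspidal supports}
A {\it cuspidal pair} $(W_1,L_1)$ consists of a parabolic subgroup and a finite
dimensional simple module $L_1\in\OCat_c(W_1)$. It is a {\it cuspidal support} of a
simple $L\in\OCat$ if $L$ is a quotient of $\Ind^W_{W_1}L_1$; compare \cite{LS}.
Cuspidal supports exist by (c) and (e).

Intersections of parabolic subgroups are parabolic, and $L_1$ restricts to zero on all
proper parabolic subgroups of $W_1$. So (d) and the Mackey formula give
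\begin{equation}\label{eq:Mackey}
[\Res^W_{W_2}\Ind^W_{W_1}L_1]=\sum_w[\Ind^{W_2}_{wW_1w^{-1}}{}^wL_1],
\end{equation}
where $w$ runs over the double cosets in $W_2\backslash W/W_1$ with
$wW_1w^{-1}\subset W_2$. In particular, if $(W_1,L_1)$ is a cuspidal support of $L$, then
$\Res^W_{W_1}L$ is nonzero and its composition factors are $N_W(W_1)$-conjugates of $L_1$.
It follows that $\Supp L=W\h^{W_1}$ and that the cuspidal support is unique up to conjugacy.

\section{Two-sided ideals and stable subcategories}\label{S_ideals}
\subsection{Annihilators vs restriction}
We first compare the annihilators of $M$ and $\Res M$. A comparison in the language
of Harish-Chandra bimodules is available from \cite{L_compl}, but a direct argument is short.

\begin{Lem}\label{Lem:res}
Let $M,N\in\OCat$ and $J=\Ann M$. Then $J$ kills $\Ind\Res M$, and
$$\Res(JN)=\Ann(\Res M)\Res N$$
as submodules of $\Res N$.
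\end{Lem}
\begin{proof}
Elements of $F_dH$ act on $M$ and $M^\wedge$ as differential operators of order at most
$d$ over $R$. So they are continuous, and hence $J$ kills $M^\wedge$. The first
claim now follows from (b).

Let $M_0\subset M$ be the span of the products of at most $d$ generators of the algebra
$R$ with generators of the $R$-module $M$, both generating sets being finite.
A differential operator of order at most $d$ that kills $M_0$ is zero. So we have an
exact sequence of $R$-modules
$$0\rightarrow J\cap F_dH\rightarrow F_dH\rightarrow\Hom_\C(M_0,M).$$
It stays exact after tensoring with $R^\wedge$. Therefore
$\Ann_{H^\wedge}(M^\wedge)=R^\wedge\otimes_RJ$. Since $J$ kills $(N/JN)^\wedge$,
again by continuity, we get
\begin{equation}\label{eq:compl}
(JN)^\wedge=\Ann(M^\wedge)N^\wedge.
\end{equation}

The same argument applies to the modules $\Res M\boxtimes\C[\h^{W'}]$ and
$\Res N\boxtimes\C[\h^{W'}]$ over $H_c(W',\h)$. The former has annihilator
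$\Ann(\Res M)\otimes D(\h^{W'})$. So the Morita equivalence in (a) sends the
right hand side of (\ref{eq:compl}) to
$(\Ann(\Res M)\Res N\boxtimes\C[\h^{W'}])^\wedge$. It sends the left hand side to
$(\Res(JN)\boxtimes\C[\h^{W'}])^\wedge$. The second claim follows.
\end{proof}

\subsection{Completions at zero}
Fix a two-sided ideal $J$ and set $B:=H/J$. Let $\m\subset\C[\h]$ and $\n\subset S(\h)$
be the augmentation ideals. The modules $B/B\n^N$ lie in $\OCat^J$. A similar inverse
system is used in \cite[Section 3]{L_der}. The triangular decomposition gives
\begin{equation}\label{eq:topol}
(B\n^N)_k=(\m^{N+k}B)_k\qquad\text{for }N\geqslant\max(0,-k).
\end{equation}
This identity lets us pass between the left action of $\C[\h]$ and the right action of $S(\h)$.
Note that $B$ is finitely generated over each of the Noetherian algebras
$\C[\h]\otimes H^{opp}$ and $H\otimes S(\h)$. Since $\m$ is central in the first and $\n$ is
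central in the second, the Artin-Rees lemma applies to both.

Consider the left $H$-module $\widehat B:=\varprojlim B/B\n^N$. An element $u\in\widehat B$
is determined by its homogeneous components
$u_k\in\widehat B_k:=\varprojlim(B/B\n^N)_k$.

\begin{Lem}\label{Lem:torsion}
If $u\in\widehat B_k$ satisfies $\m^du=0$, then $u$ is the image of an element of $B_k$.
\end{Lem}
\begin{proof}
Let $f_1,\ldots,f_v$ be a basis of $S^d(\h^*)$. Consider the
$\C[\h]\otimes H^{opp}$-linear map $\varphi:B\rightarrow B^{\oplus v}$,
$x\mapsto(f_1x,\ldots,f_vx)$. Its kernel $Z$ is graded and killed by $\m^d$.
By the Artin-Rees lemma there is $a$ such that, for all $N$,
$$\varphi(B)\cap\m^{N+a}B^{\oplus v}\subset\varphi(\m^NB),\qquad
Z\cap\m^{N+a}B\subset\m^NZ.$$
Choose $x_N\in B_k$ representing $u$ modulo $B\n^N$. For large $N$, (\ref{eq:topol})
gives $\varphi(x_N)\in\m^{N+k+d}B^{\oplus v}$. So $x_N$ is congruent modulo
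$\m^{N+k+d-a}B$ to some $z_N\in Z_k$. By (\ref{eq:topol}), the $z_N$ converge to $u$.
For large $N,N'$ we have $z_N-z_{N'}\in Z\cap\m^{d+a}B=0$, so the sequence stabilizes.
\end{proof}

The next proposition is the main step in the proof of Theorem \ref{Thm:ideals}.

\begin{Prop}\label{Prop:key}
Let $M\in\OCat$, $J=\Ann M$, and let $P\in\OCat$ be projective. If $S\subset P/JP$
is a nonzero finite dimensional submodule, then some homomorphism
$P/JP\rightarrow M$ is nonzero on $S$.
\end{Prop}
\begin{proof}
The module $\bar P:=P/JP$ is projective in $\OCat^J$. It is a quotient, and hence
a direct summand, of $(B/B\n^{N_0})^{\oplus v}$ for some $N_0,v$. By projectivity, its
inclusion lifts successively to all $(B/B\n^N)^{\oplus v}$ with $N>N_0$. We get an
embedding $\bar P\hookrightarrow\widehat B^{\oplus v}$. Pick a nonzero $s\in S$ and a component
$\psi:\bar P\rightarrow\widehat B$ of this embedding with $u:=\psi(s)\neq0$.

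Choose $k$ with $u_k\neq0$. A power of $\m$ kills $S$, so it kills $u_k$. By Lemma
\ref{Lem:torsion}, $u_k$ is the image of a nonzero $x\in B_k$. As $B$ acts faithfully on $M$,
there is a generalized $\eu$-eigenvector $w\in M$ with $xw\neq0$.

A power of $\n$ kills $w$, so acting on $w$ defines a homomorphism
$\widehat B\rightarrow M$. It sends $u$ to the finite sum $\sum_iu_iw$. The summands lie in
different generalized eigenspaces, and $u_kw=xw\neq0$. So the composition with $\psi$ is
nonzero on $s$.
\end{proof}

We also need to know that $J$ can be recovered from $\OCat^J$. The argument is in the spirit
of \cite{Ginzburg}.

\begin{Lem}\label{Lem:Krull}
We have $\bigcap_NB\n^N=0$. Consequently, $J=\bigcap_{M\in\OCat^J}\Ann M$.
\end{Lem}
\begin{proof}
The intersection $X$ is a graded left ideal of $B$. By (\ref{eq:topol}) it equals
$\bigcap_N\m^NB$, so it is also a right ideal. The Artin-Rees lemma gives $X=X\n$.

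Suppose $X\neq0$. As a finitely generated $R\otimes H^{opp}$-module, $X$ has a simple
quotient $V$. Since $V$ has countable dimension, $R$ acts on it from the left by scalars.
The adjoint action of $R$ on $X$ is locally nilpotent. So the right action of $R$ on $V$
is locally finite, and hence so is the right action of $\C[\h]\#W$. By the triangular
decomposition, $V$ is finitely generated over $S(\h)$.

The annihilator of $V$ in $S(\h)$ is the intersection of $S(\h)$ with a proper two-sided
ideal of $H$. So it is graded, and therefore contained in $\n$. By the Nakayama lemma,
$V\neq V\n$. This contradicts $X=X\n$.

Finally, an element of $H$ that kills all $B/B\n^N$ has its image in $X$.
\end{proof}

\subsection{Proof of Theorem \ref{Thm:ideals}}
{\it Proof of (1)}. The ``if'' part follows from Lemma \ref{Lem:res}. Conversely, let
$J=\Ann M$ and $N\in\OCat^J$. Then $N$ is a quotient of $\bar P=P/JP$ for a projective $P$.
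We will embed $\bar P$ into a finite direct sum of modules $\Ind\Res M$. Since $\bar P$ has finite
length, it is enough to find, for each simple $S\subset\bar P$, a subgroup $W'$ and a
homomorphism $\bar P\rightarrow\Ind\Res M$ that is nonzero on $S$.

Choose $W'$ such that $\Res S$ is nonzero and finite dimensional. The module $\Res P$ is
projective by (c), and Lemma \ref{Lem:res} gives
$$\Res\bar P=\Res P/\Ann(\Res M)\Res P.$$
Proposition \ref{Prop:key}, applied to $W'$, yields a homomorphism
$\Res\bar P\rightarrow\Res M$ that is nonzero on $\Res S$. The adjoint homomorphism
$\bar P\rightarrow\Ind\Res M$ is nonzero on $S$.

{\it Proof of (2)}. The subcategory $\OCat^J$ is stable by Lemma \ref{Lem:res}, and it
determines $J$ by Lemma \ref{Lem:Krull}. Now let $\Cat$ be stable. A projective generator of
$\OCat$ has a largest quotient $M$ lying in $\Cat$. Every object of $\Cat$ is a quotient of
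some $M^{\oplus v}$, so $\Cat\subset\OCat^{\Ann M}$. The opposite inclusion follows from (1).
\qed

\subsection{Primitive ideals}
\begin{Cor}\label{Cor:prim}
Let $L,L'\in\OCat$ be simple, with cuspidal supports $(W_1,L_1)$ and $(W_2,L_2)$.
The following are equivalent.
\begin{enumerate}
\item $\Ann L\subset\Ann L'$.
\item $L'$ is a composition factor of $\Ind^W_{W_1}L_1$.
\item After replacing $(W_1,L_1)$ with a conjugate pair, we have $W_1\subset W_2$, and $L_2$ is a
composition factor of $\Ind^{W_2}_{W_1}L_1$.
\end{enumerate}
In particular, $\Ann L=\Ann L'$ if and only if the two pairs are conjugate.
\end{Cor}
\begin{proof}
Set $M:=\Ind^W_{W_1}L_1$. Then $L$ is a quotient of $M$. By adjunction,
$L_1\subset\Res^W_{W_1}L$, so $M\subset\Ind^W_{W_1}\Res^W_{W_1}L$. Hence $\Ann M=\Ann L$ by Lemma
\ref{Lem:res}.

By (\ref{eq:Mackey}), the class of any $\Ind\Res M$ is a multiple of $[M]$. So Theorem
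\ref{Thm:ideals} shows that (1) implies (2). Since $L_2\subset\Res^W_{W_2}L'$, (2) implies that
$L_2$ is a composition factor of $\Res^W_{W_2}M$. By (\ref{eq:Mackey}), this condition is
equivalent to (3). It implies that $L'$ is a subquotient of $\Ind^W_{W_2}\Res^W_{W_2}M$, which
gives (1). The last claim follows from (3).
\end{proof}

\section{Recollections on the cyclotomic case}\label{S_cyclot}
We return to $W=G(\ell,1,n)$ and to the notation of the introduction.

\subsection{Order and blocks}\label{SS_order}
Let $c_\lambda$ be the sum of the numbers $d(i,x-y)$ over the boxes of $\lambda$. Up to a summand
depending only on $n$, it is the eigenvalue of $\eu$ on the lowest weight space of
$\Delta(\lambda)$. Suppose that $\mu\neq\lambda$, and that $L(\mu)$ is a composition factor of
$\Delta(\lambda)$ or $\Ext^1(\Delta(\mu),\Delta(\lambda))\neq0$. Then $c_\mu-c_\lambda\in\Z_{>0}$
by \cite{GGOR}. Also, $\lambda$ and $\mu$ have the same multiset of residues,
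\cite[Lemma 4.1]{L_supp}.

\subsection{Cuspidal pairs}\label{SS_pairs}
By \cite{BEG}, the algebra of $\Sym_a$, $a>1$, has a finite dimensional simple module only when
$a=e$. This module $L^A(e)$ is unique, and its class is
$\sum_k(-1)^k[\Delta^A(e-k,1^k)]$. As a character of $\Sym_e$, it equals $e$ on the $e$-cycles
and $0$ elsewhere. So the cuspidal pairs of $W$ are the conjugates of those in (\ref{eq:pair}).
The module in (\ref{eq:pair}) is invariant under the normalizer of its subgroup. Thus
$\nu(\lambda)$ and $q(\lambda)$ are well defined.

By the Murnaghan-Nakayama rule, induction from $G(\ell,1,m)$ to $G(\ell,1,m+1)$ acts on $K$ as
$U_1$, while $\Ind(\bullet\boxtimes L^A(e))$ acts as $U_e$. Let $D_d$ be the transpose of $U_d$.
It restricts a character to $G(\ell,1,m-d)\times\Sym_d$ and evaluates it on a $d$-cycle in
the second factor.

\subsection{The crystal}\label{SS_cryst}
Let $e>1$. Restriction and induction between consecutive ranks decompose according to residues,
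$E=\bigoplus_zE_z$ and $F=\bigoplus_zF_z$, \cite{Shan}. List the addable ($+$) and removable ($-$)
boxes of $\lambda$ of residue $z$ in decreasing order of their diagonals, and successively cancel the
pairs $-+$. By \cite[Theorem 5.1]{L_cryst}, $E_zL(\lambda)=0$ if no $-$ survives. Otherwise,
$L(\tilde e_z\lambda)$ is the socle of $E_zL(\lambda)$, where $\tilde e_z$ removes the box of the
leftmost surviving $-$.

In the latter case $L(\lambda)$ is a quotient of $FL(\tilde e_z\lambda)$. By transitivity of
induction, $\lambda$ and $\tilde e_z\lambda$ have the same $\nu$ and $q$. We call $\lambda$
{\it singular} if no $\tilde e_z$ can be applied to it; for $e=1$ we call every $\lambda$ singular.
In all cases, $\lambda$ is singular if and only if $p(\lambda)=0$.

\subsection{Counting and decomposition}\label{SS_count}
Let $e<\infty$, and let $\pi(q)$ be the number of partitions of $q$. Suppose that there is only one
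class. The following is a result of \cite[Section 5.6]{SV}, in the form given in
\cite[Sections 4.2.3 and 5.1.1]{L_supp}.
\begin{itemize}
\item[($*$)] If $L(\nu)$ is finite dimensional and $q\geqslant0$, then exactly $\pi(q)$ singular
multipartitions $\lambda$ satisfy $\nu(\lambda)=\nu$ and $q(\lambda)=q$.
\end{itemize}

If there are several classes, let $\lambda^\alpha$ be the part of $\lambda$ in the class $\alpha$, viewed
as a label for the parameter $(\kappa,(s_i)_{i\in\alpha})$. We have $K=\bigotimes_\alpha K^\alpha$, and
the equivalence of \cite[Lemma 4.2]{L_supp} gives
\begin{equation}\label{eq:decomp}
[L(\lambda)]=\bigotimes\nolimits_\alpha[L(\lambda^\alpha)].
\end{equation}
If $|\alpha|=1$, the category is of type A. There the singular partitions are those divisible by $e$, and
a singular partition of $eq$ has cuspidal support $(\Sym_e^q,L^A(e)^{\boxtimes q})$, \cite{Wilcox}.

\section{Proofs of the cyclotomic results}\label{S_proofs}
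\subsection{Singular multipartitions}\label{SS_sing}
Fix a class and a residue $z$ as in Section \ref{SS_main}. The diagonals of residue $z-\beta$ are
$(i_j,m_j-\beta)$, and they increase with $j$. A column of $\lambda^{(i_j)}$ has its next free position on
this diagonal if and only if $\beta\in Y_j$. Adding the box there moves the bead $(\beta,j)$ to $(\beta+1,j)$.
So the signature for $z-\beta$ is obtained by reading the rows in decreasing order of $j$, and writing
$$+\ \text{ if }\beta\in Y_j,\ \beta+1\notin Y_j,\qquad
-\ \text{ if }\beta\notin Y_j,\ \beta+1\in Y_j.$$

Let $N_j(\beta)$ be the number of $j'\leqslant j$ with $\beta\in Y_{j'}$. No $-$ survives if and only
if every final segment of the signature has at least as many pluses as minuses. So $\lambda$ is
singular if and only if, in every class, all the functions $N_j$ are weakly decreasing.
This is also true for $e=1$, since then $N_j(\beta+1)=N_{j-r}(\beta)\leqslant N_j(\beta)$.

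For singular $\lambda$, put $u^j_k:=\sup\{\beta\mid N_j(\beta)\geqslant k\}$. As $N_j-N_{j-1}$ is the
indicator function of $Y_j$, we have
\begin{equation}\label{eq:pattern}
u^j_{k+1}\leqslant u^{j-1}_k\leqslant u^j_k,\qquad
Y_j=\bigsqcup_k\{\beta\mid u^{j-1}_k<\beta\leqslant u^j_k\}.
\end{equation}
If $e<\infty$, then also $u^{j+r}_k=u^j_k+e$. The $k$th {\it period} $\Pi_k$ is the set of beads
$(\beta,j)$ with $u^{j-1}_k<\beta\leqslant u^j_k$. It is a chain. In each column it consists of the bead
with the $k$th smallest row number, when that bead exists.

\subsection{Chains and the crystal}
\begin{Prop}\label{Prop:Greene}
The minimum in (\ref{eq:t}) exists and is attained for all
$a\leqslant\min(m_{j-k+1},\ldots,m_j)-2n$. The numbers $t^j_k$ are unchanged by the operators $\tilde e$.
If $\lambda$ is singular, then $t^j_k=u^j_k$.
\end{Prop}
\begin{proof}
Set $\gamma_\lambda(a):=G^j_k(a)+ka$ and $m:=\min(m_{j-k+1},\ldots,m_j)$. A chain meets each column at most once,
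so $\gamma_\lambda$ is weakly increasing.

{\it Step 1}. Let $\lambda$ be singular. A union of $k$ chains in the rows up to $j$ has at most
$\min(k,N_j(\beta))$ beads in column $\beta$. The periods $\Pi_1,\ldots,\Pi_k$ attain this bound in all
columns at once. Hence $\gamma_\lambda(a)=u^j_1+\ldots+u^j_k$ for $a\leqslant u^j_k$. Each $Y_{j'}$ contains
$\Z_{\leqslant m_{j'}-n}$, so $u^j_k\geqslant m-n$.

{\it Step 2}. Let $e>1$ and $\lambda'=\tilde e_{z-\beta_0}\lambda$. We claim that
$\gamma_\lambda(a)=\gamma_{\lambda'}(a)$ when $a\not\equiv\beta_0 \bmod e$ (for $e=\infty$, congruence means
equality).

Read the beads $(\beta,j')$ with $\beta>a$, $j'\leqslant j$ row by row, with $j'$ decreasing and with $\beta$
decreasing in each row. Record the numbers $\beta$ as a word. Chains correspond to its strictly decreasing
subsequences. By Greene's theorem \cite{Greene}, $G^j_k(a)$ is the sum of the first $k$ column lengths of the
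Robinson-Schensted shape of this word.

The passage from $\lambda$ to $\lambda'$ moves one bead in each of the disjoint pairs of columns $(\beta,\beta+1)$
with $\beta\equiv\beta_0$. None of these pairs is cut by the condition that the column number exceed $a$. Whether a
given $-$ is cancelled depends only on the symbols after it. So a move that affects our word changes the leftmost
unpaired letter $\beta+1$ to $\beta$, where a letter $\beta+1$ is paired with a later $\beta$ by the usual bracket
rule. This is a Lascoux-Sch\"utzenberger crystal operator. Such operators preserve the Robinson-Schensted shape,
\cite[Chapter 5]{Loth}, which proves the claim.

{\it Step 3}. Suppose that $\gamma_{\lambda'}$ is constant for $a\leqslant a_0$. Of any two consecutive integers, one
is not congruent to $\beta_0$. By Step 2 and monotonicity, $\gamma_\lambda$ equals the same constant for
$a\leqslant a_0-1$. Operators attached to other classes do not change $\gamma_\lambda$ at all. Since $\lambda$ becomes
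singular after at most $n$ operators, the proposition follows from Step 1.
\end{proof}

\subsection{Sliding periods}\label{SS_slide}
In this subsection $e<\infty$ and there is one class, so $r=\ell$.

Let $\mu$ be singular and $k\geqslant1$. Add $1$ to $u^j_a$ for all $j$ and all $a\leqslant k$. This preserves
the inequalities in (\ref{eq:pattern}), and it moves finitely many beads in each row. The result is a singular
multipartition $\mu[k]$, obtained by sliding $\Pi_1,\ldots,\Pi_k$ one step to the right. The rows $1,\ldots,\ell$
contain $e$ beads of each period, in consecutive columns. So $\mu[k]/\mu$ has $k$ boxes of each residue, and at most
one box in each column of each diagram.

The operation increases $g_k$ by $1$ and fixes the other $g_a$. Conversely, a singular $\lambda$ with $g_k>0$
equals $\mu[k]$ for a unique singular $\mu$. Call a singular multipartition {\it reduced} if all $g_k$ vanish. We
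obtain a bijection
\begin{equation}\label{eq:bij}
\lambda\mapsto(\bar\nu(\lambda),(g_k))
\end{equation}
from singular multipartitions to pairs of a reduced multipartition and a finitely supported sequence of
nonnegative integers. Here $|\lambda|=|\bar\nu(\lambda)|+e\bar q(\lambda)$, where $\bar q(\lambda):=\sum_kkg_k$.
Note that $\bar\nu(\lambda)$ and $\bar q(\lambda)$ are the values asserted in Theorem \ref{Thm:formula}.

\begin{Lem}\label{Lem:top}
Let $\mu$ be singular and let $\Delta^A(ek)$ be the Verma module of the trivial representation of $\Sym_{ek}$. Then
$\Delta(\mu[k])$ is a quotient of $\Ind(\Delta(\mu)\boxtimes\Delta^A(ek))$.
\end{Lem}
\begin{proof}
The induced module is standardly filtered. By the Pieri rule, its standard subquotients are the $\Delta(\lambda)$,
where $\lambda$ is obtained from $\mu$ by adding $ek$ boxes, no two in the same column of the same diagram. One of
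these $\lambda$ is $\mu[k]$.

Suppose that such a $\lambda$ has the same residues as $\mu[k]$. Then, for each $\beta$ modulo $e$, its $k$ added boxes
of residue $z-\beta$ correspond to $k$ distinct beads $(\beta,j)$ of $\mu$. The box corresponding to $(\beta,j)$
contributes $d(i_j,m_j-\beta)$ to $c_\lambda$, and this contribution decreases with $j$. The multipartition
$\mu[k]$ uses the $k$ smallest values of $j$ in every column. So $c_{\mu[k]}-c_\lambda\geqslant0$.

By Section \ref{SS_order}, $\Ext^1(\Delta(\lambda),\Delta(\mu[k]))=0$ for every $\Delta(\lambda)$ in the filtration.
Hence $\Delta(\mu[k])$ can be moved to the top.
\end{proof}

\begin{Prop}\label{Prop:sing}
For singular $\lambda$ we have $q(\lambda)=\bar q(\lambda)$ and $\nu(\lambda)=\bar\nu(\lambda)$.
\end{Prop}
\begin{proof}
{\it Step 1}. Write $\lambda=\bar\nu[k_1]\ldots[k_v]$, so that $\bar q(\lambda)=k_1+\ldots+k_v$. By Lemma \ref{Lem:top}
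and exactness of induction, $L(\lambda)$ is a quotient of
$$\Ind\big(\Delta(\bar\nu)\boxtimes\Delta^A(ek_1)\boxtimes\ldots\boxtimes\Delta^A(ek_v)\big).$$
So it is a quotient of the module induced from a composition factor
$L(\xi)\boxtimes L_1\boxtimes\ldots\boxtimes L_v$. Here $L(\xi)$ is a composition factor of $\Delta(\bar\nu)$.

A cuspidal support of $L(\lambda)$ is the product of those of $L(\xi),L_1,\ldots,L_v$. Since $p(\lambda)=0$, the subgroup
attached to $L_i$ must be $\Sym_e^{k_i}$. Therefore
\begin{equation}\label{eq:ineq}
q(\lambda)=q(\xi)+\bar q(\lambda),\qquad\nu(\lambda)=\nu(\xi).
\end{equation}

{\it Step 2}. Let $a_m$ be the number of finite dimensional $L(\nu)$ with $|\nu|=m$, and let $\bar a_m$ be the number of
reduced multipartitions of $m$. Counting singular multipartitions of $n$ by ($*$) and by (\ref{eq:bij}), we get
$$\sum_qa_{n-eq}\pi(q)=\sum_q\bar a_{n-eq}\pi(q)\qquad\text{for all }n.$$
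So $a_m=\bar a_m$ for all $m$. Thus the functions $q$ and $\bar q$ take each value equally often on the singular
multipartitions of $n$. Since $q\geqslant\bar q$ by (\ref{eq:ineq}), they coincide. In particular, a multipartition
is reduced if and only if its simple module is finite dimensional.

{\it Step 3}. Now $q(\xi)=0$. Also $|\nu(\xi)|=n-eq(\lambda)=|\xi|$, so $\nu(\lambda)=\xi$. By Section \ref{SS_order},
$c_{\nu(\lambda)}-c_{\bar\nu(\lambda)}$ is a nonnegative integer, which vanishes only if
$\nu(\lambda)=\bar\nu(\lambda)$.

Consider the singular $\lambda$ with given $n$ and $q$. Both $\nu$ and $\bar\nu$ map this set onto the set of reduced
multipartitions of $n-eq$, with all fibers of size $\pi(q)$. So our nonnegative integers sum to zero over this set.
Hence they all vanish.
\end{proof}

\subsection{Proof of Theorem \ref{Thm:formula}}
By Section \ref{SS_cryst} and Proposition \ref{Prop:Greene}, the operators $\tilde e$ change neither $(\nu,q)$ nor the
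numbers $t^j_k$. So, to compute $\nu$ and $q$, we may replace $\lambda$ with a singular $\lambda^0$.

If $e=\infty$, then $\nu=\lambda^0$ and the formula is (\ref{eq:pattern}). If $e<\infty$ and there is one class, we apply
Proposition \ref{Prop:sing}.

Let $e<\infty$ and suppose that there are several classes. Let $\nu^\alpha,q^\alpha$ be the data of $(\lambda^0)^\alpha$. They
are given by our formulas. Indeed, for $|\alpha|>1$ this is Proposition \ref{Prop:sing}. For $|\alpha|=1$ the only reduced
partition is empty, and the claim follows from Section \ref{SS_count}.

For a singular $\mu$, the restriction of $L(\mu)$ to the subgroup in (\ref{eq:pair}) has as its class a positive multiple of
the class of (\ref{eq:pair}). By Section \ref{SS_pairs},
\begin{equation}\label{eq:D}
D_e^{q(\mu)}[L(\mu)]\in\Z_{>0}\,[L(\nu(\mu))],\qquad D_e^{q(\mu)+1}[L(\mu)]=0.
\end{equation}
On $K=\bigotimes_\alpha K^\alpha$, the operator $D_e$ is the sum of the commuting operators $D_e$ on the factors. Set
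$q:=\sum_\alpha q^\alpha$. By (\ref{eq:decomp}), and (\ref{eq:D}) for each factor, $D_e^q[L(\lambda^0)]$ is a positive
multiple of $\bigotimes_\alpha[L(\nu^\alpha)]$, and $D_e^{q+1}[L(\lambda^0)]=0$. Comparing with (\ref{eq:D}) for $\lambda^0$,
we get $q(\lambda)=q$ and $\nu(\lambda)=(\nu^\alpha)_\alpha$.

Finally, $n-p(\lambda)=|\lambda^0|$. The boxes of the component $i_j$ of $\lambda^0$ correspond to the pairs $\beta<\beta'$ with
$\beta\notin Y_j(\lambda^0)$ and $\beta'\in Y_j(\lambda^0)$. By (\ref{eq:pattern}), these are the pairs with
$t^j_{k+1}<\beta\leqslant t^{j-1}_k$ and $t^{j-1}_a<\beta'\leqslant t^j_a$ for some $a\leqslant k$. Counting them gives the
formula for $p(\lambda)$. \qed

\subsection{Proof of Theorem \ref{Thm:order}}
Part (1) is the last claim of Corollary \ref{Cor:prim}. For (2) we use condition (3) of that corollary, with
$$W_1=G(\ell,1,|\nu|)\times\Sym_e^q,\qquad W_2=G(\ell,1,|\nu'|)\times\Sym_e^{q'}.$$
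If $e=1$ or $e=\infty$, the condition says that $|\nu'|\geqslant|\nu|$ and that $[L(\nu')]$ occurs in
$U_1^{|\nu'|-|\nu|}[L(\nu)]$. This is the assertion of (2) in these cases.

Let $1<e<\infty$. A conjugate of $W_1$ lying in $W_2$ has $G(\ell,1,|\nu|)$ and some number $d'$ of copies of $\Sym_e$ inside
$G(\ell,1,|\nu'|)$. Its other $q-d'$ copies are factors of $\Sym_e^{q'}$. The possible $d'$ are those with
$d\leqslant d'\leqslant q$ and $|\nu|+ed'\leqslant|\nu'|$.

The module induced to $W_2$ is an outer product. Its first factor has class $U_1^{|\nu'|-|\nu|-ed'}U_e^{d'}[L(\nu)]$. Every
other factor is either $L^A(e)$ or $\Ind_1^{\Sym_e}\C$. The latter has the class of the regular representation, so it has
$L^A(e)$ as a composition factor. Thus (3) holds if and only if $[L(\nu')]$ occurs in the first factor for some $d'$.

Lowering $d'$ by one replaces an inducing module $L^A(e)$ with $\Ind_1^{\Sym_e}\C$, and so can only add composition factors.
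Hence it is enough to test $d'=d$. \qed

\subsection{Proof of Proposition \ref{Prop:KL}}
Let $\OCat^+$ be the sum, over all ranks, of the blocks all of whose residues lie in $\{0,\ldots,\ell-2\}$. Its labels are the
multipartitions whose components are single rows of lengths $0,\ldots,\ell-1$. The functors $E_i,F_i$, $0\leqslant i\leqslant\ell-2$,
preserve $\OCat^+$ and its standardly filtered objects. They give a categorical $\slf_\ell$-action, \cite{Shan}, with Grothendieck
group $(\C^\ell)^{\otimes\ell}$.

By \cite[Theorem 1.2]{DG}, we can take the following highest weight order on a block of $\OCat^+$: $\lambda\leqslant\mu$ if,
for all $i$ and $k$, the last $k$ components of $\lambda$ have at most as many boxes of residue $i$ as those of $\mu$. So, with the
components read in reverse, $\OCat^+$ is a tensor product categorification of $(\C^\ell)^{\otimes\ell}$ in the sense of \cite{LW,BLW}.
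Such a categorification is unique up to an equivalence intertwining the $E_i,F_i$, \cite{LW,BLW}. Another one is the sum of the
blocks of the category $\OCat$ for $\mathfrak{gl}_\ell$ whose $\rho$-shifted weights have entries in $\{0,\ldots,\ell-1\}$. The labels
in the proposition correspond to its regular block.

For such labels, we claim that $\Ann L(\lambda)\subset\Ann L(\mu)$ if and only if $L(\mu)$ is a composition factor of $XL(\lambda)$
for some composition $X$ of the functors $E_i,F_i$. If the inclusion holds, Corollary \ref{Cor:prim} shows that $L(\mu)$ is a
composition factor of $F^pE^pL(\lambda)$ with $p=p(\lambda)$. Only the residues $0,\ldots,\ell-2$ can contribute to it. Conversely,
$D_1U_1=U_1D_1+\ell$. So a rank preserving word in $E,F$ acts on $K$ as a nonnegative combination of the $F^pE^p$, and Lemma
\ref{Lem:res} gives the inclusion.

On the regular block for $\mathfrak{gl}_\ell$, the compositions $X$ are projective functors, and they include all translations
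$F_iE_i$ through the walls. So the relation in our claim is a one-sided Kazhdan-Lusztig preorder on $\Sym_\ell$, \cite{KL,Vogan}.
The posets of left and right cells are isomorphic to each other and to their opposites, which finishes the proof. \qed

\subsection{An example}
Take $\ell=n=2$, $\kappa=-1/2$, $s_1=s_2=0$ and $z=0$. We have $(i_1,m_1)=(1,0)$ and $(i_2,m_2)=(2,0)$. Write
$t^j=(t^j_1,t^j_2,\ldots)$, so that $t^0_k=t^2_k-2$.

For $\lambda=((2),\varnothing)$ we find
$$t^1=(1,-2,-2,-4,-4,\ldots),\qquad t^2=(1,0,-2,-2,-4,-4,\ldots).$$
So $g_1=1$, the other $g_k$ vanish, and $(\nu,q)=((\varnothing,\varnothing),1)$. For $\lambda=(\varnothing,(1^2))$ we find
$$t^1=(0,-1,-3,-3,\ldots),\qquad t^2=(1,-1,-1,-3,-3,\ldots).$$
Here all $g_k$ vanish and $(\nu,q)=((\varnothing,(1)),0)$. The module $L(\varnothing,(2))$ is finite dimensional, and the two
remaining simples have annihilator $0$. So there are four primitive ideals.

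The label $(\varnothing,(2))$ has the smallest value of $c_\lambda$. Hence the coefficient of $[L(\varnothing,(2))]$ in any class
equals the coefficient of $[\Delta(\varnothing,(2))]$. It is $1$ both in $U_2[L(\varnothing,\varnothing)]$ and in
$$U_1[L(\varnothing,(1))]=U_1\big([\Delta(\varnothing,(1))]-[\Delta((1),\varnothing)]\big).$$
By Theorem \ref{Thm:order}, the ideals $\Ann L((2),\varnothing)$ and $\Ann L(\varnothing,(1^2))$ are incomparable, and both lie
strictly between $0$ and $\Ann L(\varnothing,(2))$.

\begin{thebibliography}{99}
\bibitem{BEG} Yu. Berest, P. Etingof, V. Ginzburg, {\it Finite-dimensional representations of rational Cherednik algebras}. IMRN (2003).
\bibitem{BG} J. Bernstein, S. Gelfand, {\it Tensor products of finite and infinite dimensional representations of semisimple Lie algebras}. Compositio Math. 41 (1980).
\bibitem{BE} R. Bezrukavnikov, P. Etingof, {\it Parabolic induction and restriction functors for rational Cherednik algebras}. Selecta Math. 14 (2009).
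\bibitem{BLW} J. Brundan, I. Losev, B. Webster, {\it Tensor product categorifications and the super Kazhdan-Lusztig conjecture}. IMRN (2017).
\bibitem{DG} C. Dunkl, S. Griffeth, {\it Generalized Jack polynomials and the representation theory of rational Cherednik algebras}. Selecta Math. 16 (2010).
\bibitem{EG} P. Etingof, V. Ginzburg, {\it Symplectic reflection algebras, Calogero-Moser space, and deformed Harish-Chandra homomorphism}. Invent. Math. 147 (2002).
\bibitem{Gerber_RS} T. Gerber, {\it Crystal isomorphisms in Fock spaces and Schensted correspondence in affine type A}. arXiv:1312.0021.
\bibitem{Gerber} T. Gerber, {\it Heisenberg algebra, wedges and crystals}. J. Algebraic Combin. 49 (2019).
\bibitem{GeL} T. Gerber, C. Lecouvey, {\it Duality and bicrystals on infinite binary matrices}. arXiv:2009.10397.
\bibitem{GN} T. Gerber, E. Norton, {\it The $\slf_\infty$-crystal combinatorics of higher level Fock spaces}. arXiv:1704.02169.
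\bibitem{Ginzburg} V. Ginzburg, {\it On primitive ideals}. Selecta Math. 9 (2003).
\bibitem{GGOR} V. Ginzburg, N. Guay, E. Opdam, R. Rouquier, {\it On the category $\OCat$ for rational Cherednik algebras}. Invent. Math. 154 (2003).
\bibitem{Greene} C. Greene, {\it An extension of Schensted's theorem}. Adv. Math. 14 (1974).
\bibitem{IMS} T. Imamura, M. Mucciconi, T. Sasamoto, {\it Skew RSK dynamics: Greene invariants, affine crystals and applications to $q$-Whittaker polynomials}. arXiv:2106.11922.
\bibitem{JL_per} N. Jacon, C. Lecouvey, {\it A combinatorial decomposition of higher level Fock spaces}. Osaka J. Math. 50 (2013).
\bibitem{JL_wc} N. Jacon, C. Lecouvey, {\it Crystal isomorphisms and wall-crossing maps for rational Cherednik algebras}. arXiv:1603.02220.
\bibitem{KL} D. Kazhdan, G. Lusztig, {\it Representations of Coxeter groups and Hecke algebras}. Invent. Math. 53 (1979).
\bibitem{L_compl} I. Losev, {\it Completions of symplectic reflection algebras}. Selecta Math. 18 (2012).
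\bibitem{L_cryst} I. Losev, {\it Highest weight $\slf_2$-categorifications I: crystals}. Math. Z. 274 (2013).
\bibitem{L_iso} I. Losev, {\it On isomorphisms of certain functors for Cherednik algebras}. Represent. Theory 17 (2013).
\bibitem{L_VV} I. Losev, {\it Proof of Varagnolo-Vasserot conjecture on cyclotomic categories $\OCat$}. Selecta Math. 22 (2016).
\bibitem{L_der} I. Losev, {\it Derived equivalences for rational Cherednik algebras}. Duke Math. J. 166 (2017).
\bibitem{L_supp} I. Losev, {\it Supports of simple modules in cyclotomic Cherednik categories $\OCat$}. arXiv:1509.00526.
\bibitem{LS} I. Losev, S. Shelley-Abrahamson, {\it On refined filtration by supports for rational Cherednik categories $\OCat$}. arXiv:1612.08211.
\bibitem{LW} I. Losev, B. Webster, {\it On uniqueness of tensor products of irreducible categorifications}. Selecta Math. 21 (2015).
\bibitem{Loth} M. Lothaire, {\it Algebraic combinatorics on words}. Cambridge University Press, 2002.
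\bibitem{RSVV} R. Rouquier, P. Shan, M. Varagnolo, E. Vasserot, {\it Categorifications and cyclotomic rational double affine Hecke algebras}. Invent. Math. 204 (2016).
\bibitem{Shan} P. Shan, {\it Crystals of Fock spaces and cyclotomic rational double affine Hecke algebras}. Ann. Sci. \'Ec. Norm. Sup\'er. 44 (2011).
\bibitem{SV} P. Shan, E. Vasserot, {\it Heisenberg algebras and rational double affine Hecke algebras}. J. Amer. Math. Soc. 25 (2012).
\bibitem{Tingley} P. Tingley, {\it Three combinatorial models for $\widehat{\slf}_n$ crystals, with applications to cylindric plane partitions}. IMRN (2008).
\bibitem{Vogan} D. Vogan, {\it Ordering of the primitive spectrum of a semisimple Lie algebra}. Math. Ann. 248 (1980).
\bibitem{Webster} B. Webster, {\it Rouquier's conjecture and diagrammatic algebra}. Forum Math. Sigma 5 (2017).
\bibitem{Wilcox} S. Wilcox, {\it Supports of representations of the rational Cherednik algebra of type A}. Adv. Math. 314 (2017).
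\bibitem{Zhao} H. Zhao, {\it Representations of cyclotomic rational Cherednik algebras with aspherical parameters}. arXiv:1809.06724.
\end{thebibliography}
\end{document}
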